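\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\g{\gamma}
\def\s{\sigma}\def\l{\lambda}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\H{\mathcal H}\def\A{\mathcal A}\def\Ze{\mathcal Z}
\def\O{\mathcal O}\def\D{\mathcal D}\def\F{\mathcal F}\def\V{\mathcal V}
\def\cf{\mathfrak C}\def\hf{\mathfrak H}\def\uf{\mathfrak u}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[The Plancherel theorem for affine Hecke algebras]
{A short proof of the Plancherel theorem for affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opdam obtained the Plancherel formula of an affine Hecke algebra $\H$
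with positive labels by a calculus of multivariable residues. We give a
proof in which no contour is moved. Once a denominator is cleared, the
trace of $\H$ restricts on each parabolic subalgebra to a central
multiple of the trace of that subalgebra. This identity determines the
Plancherel measure at generic points, and Schur's inequality shows that
the other points have no mass. An induction on the rank then identifies
the central characters of the discrete series and gives the product
formula for their formal dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\H$ be an affine Hecke algebra with arbitrary positive labels, and
let $\tau$ be its natural trace. General theory provides a unique measure
$\mu$ on the dual of the reduced $C^*$-algebra of $\H$ such that
$\tau=\int\chi_\pi\,d\mu(\pi)$. The Main Theorem of Opdam
\cite[Theorem 4.43]{O2} makes this explicit:
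\begin{equation}\label{eq:main}
\tau=\sum_{\O}\frac{\mu_P(\{\d\})\,|K_P\d|}{|W(\O)|}
\int_\O\chi_{\pi(\s)}\,m^P(\s)\,d^\O\s .
\end{equation}
Here $\O$ is the torus of unitary twists of a discrete series
representation $\d$ of a parabolic subquotient $\H_P$, the representation
$\pi(\s)$ is induced from $\s$, and $m^P$ is an explicit product over
roots. The central character of $\d$ is a ``residual point'', and the
formal dimension $\mu_P(\{\d\})$ has a product formula as well. The
purpose of this paper is to prove all of this directly from Bernstein's
presentation of $\H$ and the existence of $\mu$.

\subsection{Motivation}
The proof in \cite{O2} constructs residue distributions and local cycles,
and shows by approximation that the symmetrized distributions are
measures. It then uses an analytic form of Lusztig's reduction theorem and
a computation of the adjoints of intertwining operators. It also depends
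on the classification of residual cosets. Opdam removed the
classification in \cite{O3}, keeping the residue calculus. We know of no
other proof for general labels. The argument below needs none of these
tools.

\subsection{Outline}
(1). Section \ref{sec:pre} fixes notation and proves the elementary facts
about weights, discrete series and induction that we need.

(2). Section \ref{sec:tau} establishes two properties of $\tau$. The first
is the identity $\tau(D^Ph)=\tau^P(D^Pm^Ph)$ on the parabolic subalgebra
$\H^P$, where $D^P$ is the denominator of $m^P$. The second is an
inequality for the distribution of the weights of a $\mu$-random
representation. It comes from the orthonormality of the dominant
Bernstein elements.

(3). Section \ref{sec:pl} proves the Plancherel theorem. By the
inequality, almost every representation is induced from a generic twist of
a discrete series. The identity holds over almost every central character
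separately. There it is a relation among finitely many characters, from
which we read off the density.

(4). Section \ref{sec:fd} computes the point masses. By (3), they are
limits of Laurent coefficients along a ray. The Appendix shows that the
same coefficients are eventually given by polynomials, whose degree
measures the order of a pole. These polynomials must therefore be
constant, which yields the residual points and the product formula.

\subsection{Earlier work}
The theorems proved here are due to Opdam. So is the generating function
of Proposition \ref{prop:gen} \cite{O1}, which is also the point of
departure of \cite{O2}. We include a condensed variant of its proof.

The strategy of starting from the abstract Plancherel measure and
comparing it with that of a degeneration is Bernstein's; see
\cite[Section 11]{SV} and \cite{DKKS}. In those works the comparison
rests on asymptotic estimates, for which we substitute an exact identity.
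Proposition \ref{prop:schur}(i) is the analogue of the support theorem of
\cite{B}. The measure $\l$ of Subsection \ref{sub:weights} occurs in
\cite{O3} as an output of the residue calculus. From \cite{O2,O3} we also
take the ideas that all Weyl chambers should be used at once, and that a
residue functional which is a measure constrains the order of a pole.

The algebraic lemmas are known. Lemma \ref{lem:cas} contains Casselman's
criterion, Lemma \ref{lem:unit} is found in \cite{BM,O2}, and Lemma
\ref{lem:irr} is an easy case of the first reduction theorem of
\cite{Lu}. The choice of $P$ in Lemma \ref{lem:ae} is the classical one of
Harish-Chandra; compare \cite{DO}. The Appendix is a variation on the
quasi-polynomiality of vector partition functions \cite{SzV,DPV}. Mammen
\cite{Ma} has applied that theory to compute $\tau(\theta_x)$ for equal
labels.

\section{Preliminaries and summary of results}\label{sec:pre}

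\subsection{The algebra and its Bernstein presentation}
The facts recalled before Lemma \ref{lem:move} are standard; see
\cite[Sections 3, 5]{Lu} or \cite[Sections 1, 2.2]{O1}.

Let $(X,Y,R_0,R_0^\vee,F_0)$ be a reduced based root datum, with $X$ of
rank $n$. Let $W_0$ be its Weyl group, $w_0$ the longest element, $X^+$
the dominant cone, and $Q_+=\Z_{\ge0}F_0$. Put $W=X\rtimes W_0$ and write
$t_x$ for the translations. Fix labels $q(s)>0$ on the simple affine
reflections, equal on $W$-conjugate ones, and extend $q$
length-multiplicatively to $W$, with value $1$ in length $0$.

The algebra $\H$ has a basis $(T_w)_{w\in W}$, with $T_wT_{w'}=T_{ww'}$
when lengths add, and $(T_s+1)(T_s-q(s))=0$. Put $T_w^*=T_{w^{-1}}$, and
let $\tau(h)$ be the coefficient of $T_e$ in $h$. Then $\tau$ is a trace,
and the elements $N_w=q(w)^{-1/2}T_w$ are orthonormal for
$(h,h')=\tau(h^*h')$.

There is a homomorphism $x\mapsto\theta_x$ from $X$ to $\H^\times$ such
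that
\begin{equation}\label{eq:on}
N_u\theta_x=N_{ut_x}\qquad(u\in W_0,\ x\in X^+).
\end{equation}
The $\theta_x$ form a basis of a subalgebra $\A$, the ring of regular
functions on $T=\Hom(X,\C^\times)$. We have
$\H=\H_0\otimes\A=\A\otimes\H_0$, where $\H_0$ is spanned by the $T_u$
with $u\in W_0$. The center is $\Ze=\A^{W_0}$, and
\begin{equation}\label{eq:star}
\theta_x^*=T_{w_0}\theta_{-w_0x}T_{w_0}^{-1}.
\end{equation}
A subscript $u$ on a torus denotes its compact form, and $\log|t|$ is
regarded as an element of $\R\otimes Y$.

For $\a\in R_0$ let $q_\a$ and $q'_\a$ be the labels of the simple
reflections conjugate to $s_\a$ and $t_\a s_\a$. Put
\begin{equation}\label{eq:binom}
\begin{aligned}
\Delta_\a&=\theta_\a-1,& n_\a&=q_\a\theta_\a-1
&&(\a^\vee\notin2Y),\\
\Delta_\a&=\theta_{2\a}-1,&
n_\a&=\bigl(\sqrt{q_\a q'_\a}\,\theta_\a-1\bigr)
\bigl(\sqrt{q_\a/q'_\a}\,\theta_\a+1\bigr)&&(\a^\vee\in2Y).
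\end{aligned}
\end{equation}
Macdonald's $c$-function is the product of the $n_\a/(q_\a\Delta_\a)$
over $\a>0$. For $\a\in F_0$, $s=s_\a$ and $a\in\A$ we have
\begin{equation}\label{eq:bern}
aT_s-T_sa^s=(n_\a/\Delta_\a-1)(a-a^s).
\end{equation}
The elements $\iota_s=\Delta_\a(T_s+1)-n_\a$ satisfy
$\iota_sa=a^s\iota_s$, $\iota_s^2=n_\a n_{-\a}$, and the braid relations.
Thus $\iota_w$ is defined for $w\in W_0$. Let $\A'\subset\H'$ be obtained
by inverting the central element $\prod_{\a\in R_0}\Delta_\a$. By
triangularity, $\H'=\bigoplus_w\A'\iota_w$.

Modules over $\H$ will be finite dimensional. We write $V_t$ for the
generalized $\A$-eigenspace of $V$ at $t\in T$, and call $t$ a
\emph{weight} if $V_t\ne0$.

\begin{lem}\label{lem:move}
Suppose that $n_\a(t)n_{-\a}(t)\ne0$ for all $\a>0$ with $w\a<0$. Then
$\iota_w:V_t\to V_{wt}$ is bijective.
\end{lem}
\begin{proof}
If $d$ is the product of these $n_\a n_{-\a}$, then
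$\iota_{w^{-1}}\iota_w=d$ and $\iota_w\iota_{w^{-1}}=d^w$.
\end{proof}

\subsection{The abstract Plancherel measure and the discrete series}
Let $\hf$ be the Hilbert completion of $\H$, and $\cf$ the norm closure of
$\H$ acting on $\hf$ from the left. The state $\tau$ is faithful on $\cf$.
Since $\H$ is finite over $\Ze$, the irreducible representations of $\cf$
are finite dimensional. Each is a quotient of some $\H\otimes_\A\C_t$, so
has dimension at most $|W_0|$.

We use the following general facts \cite[4.6, 8.6.8, 8.8]{Di}. The dual
$\hat\cf$ is a standard Borel space on which $\pi\mapsto\chi_\pi(h)$ is
Borel. There is a unique positive measure $\mu$ on it with
$\tau=\int\chi_\pi\,d\mu$. The support of $\mu$ is $\hat\cf$, and its
atoms are the irreducible subrepresentations of $\hf$. These form the
\emph{discrete series}. Equivalently, they are the irreducible modules
$\d$ with $\sum_w\|\d(N_w)\|^2<\infty$.

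\begin{lem}\label{lem:cas}
An irreducible module $\d$ is in the discrete series if and only if
$|x(r)|<1$ for all its weights $r$ and all $0\ne x\in X^+$. The discrete
series is finite.
\end{lem}
\begin{proof}
The terms $w=t_{jx}$ with $j\ge0$ show that the condition is necessary.
If it holds, then $\|\d(\theta_x)\|$ decays exponentially on the finitely
generated monoid $X^+$. Each $w\in W$ lies in some $W_0t_xW_0$ with
$x\in X^+$, and $N_w$ is then a product of $\theta_x$ and at most
$2l(w_0)$ factors $N_s^{\pm1}$. Hence the sum converges.

Let $r$ be a weight of a discrete series representation. Suppose that
$0\ne x\in X$ is orthogonal to all $\a^\vee$ with $n_\a(r)=0$. Take the
shortest $w$ with $wx\in X^+$. Every $\a>0$ with $w\a<0$ has
$\langle x,\a^\vee\rangle<0$, so $wr$ is a weight by Lemma
\ref{lem:move}. Thus $|x(r)|=|(wx)(wr)|<1$. The same applies to $-x$,
which is absurd. So the roots with $n_\a(r)=0$ span $\Q\otimes X$. This
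leaves finitely many $r$, and hence finitely many $\d$.
\end{proof}

\subsection{Parabolic subalgebras}
For $P\subset F_0$ let $R_P$ and $W_P$ be the corresponding root system
and Weyl group, and let $W^P=\{u\in W_0\mid uP\subset R_{0,+}\}$. Put
\begin{gather*}
{}^PX=X\cap(P^\vee)^\perp,\qquad X_P=X/{}^PX,\qquad
C_P=\sum_{\a\in P}\R_{<0}\,\a^\vee,\\
T_P=\Hom(X_P,\C^\times),\qquad T^P=\Hom(X/(X\cap\Q P),\C^\times).
\end{gather*}
Then $T=T_PT^P$, the group $K_P=T_P\cap T^P$ is finite, and
$T^P_u/K_P=\Hom({}^PX,S^1)$.

The subalgebra $\H^P$ generated by $\A$ and the $T_u$ with $u\in W_P$ is
the affine Hecke algebra of $(X,R_P)$, with the same $q_\a,q'_\a$. As such
it has its own standard basis, its own involution $\sharp$, and its own
$\tau^P,\cf^P,\mu^P$. The algebra of $(X_P,R_P)$ is denoted by $\H_P$, and
comes with $\tau_P,\cf_P,\mu_P$.

For $t\in T^P_u$ the formula $\phi_t(N_{t_xu})=x(t)N_{t_{\bar x}u}$, in
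the standard bases, defines a surjective $*$-homomorphism
$\phi_t:\H^P\to\H_P$. It sends $\theta_x$ to $x(t)\theta_{\bar x}$, and
its kernel is generated by the central elements $\theta_x-x(t)$ with
$x\in{}^PX$. The same formula lets $k\in K_P$ act on $\H_P$ by a trace
preserving $*$-automorphism $\psi_k$, and $\phi_{kt}=\psi_k\phi_t$.

Let $\d$ be in the discrete series of $\H_P$. Write $K_P\d$ for its orbit,
$K_\d$ for its stabilizer, and $\d_t=\d\circ\phi_t$. If
$\d'\circ\phi_{t'}\simeq\d_t$, then $t$ and $t'$ agree on ${}^PX$, so that
\begin{equation}\label{eq:twist}
t'=kt\quad\text{and}\quad\d'\simeq\d\circ\psi_k^{-1}
\quad\text{for some }k\in K_P.
\end{equation}
Hence the classes of the $\d_t$ form a torus $\O\simeq T^P_u/K_\d$, called
an \emph{orbit}. Let $d^\O$ be its Haar measure of mass $1$, and let
$\D_P$ be the union of the finitely many orbits.

\begin{lem}\label{lem:orbit}
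\begin{enumerate}
\item[(i)] An irreducible $\H^P$-module belongs to $\D_P$ if and only if
$\log|t|\in C_P$ for all its weights $t$.
\item[(ii)] We have $\O\subset\hat\cf^P$ and
$\mu^P|_\O=\mu_P(\{\d\})\,|K_P\d|\,d^\O$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Under either condition ${}^PX$ acts by a unitary character, so the
module factors through some $\phi_t$. Apply Lemma \ref{lem:cas} to $\H_P$.

(ii). On the standard basis we see that
$\tau^P=\int_{T^P_u}\tau_P\circ\phi_t\,dt$. A faithful state $\varphi$ on
a $C^*$-algebra determines the norm, by
$\|h\|=\lim_j\varphi((h^*h)^j)^{1/2j}$. Therefore the $\phi_t$ define an
isometric embedding $\cf^P\to C(T^P_u,\cf_P)$. By uniqueness, $\mu^P$ is
the image of $\mu_P\otimes dt$ under $(\d',t)\mapsto\d'\circ\phi_t$. By
\eqref{eq:twist} the preimage of $\O$ is $K_P\d\times T^P_u$.
\end{proof}

For an $\H^P$-module $(\s,V_\s)$, let $\pi(\s)$ be the induced module
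\[
\H\otimes_{\H^P}V_\s=\bigoplus_{u\in W^P}N_u\otimes V_\s .
\]

\begin{lem}\label{lem:unit}
If $\s$ is unitary, then so is $\pi(\s)$, for the direct sum inner
product.
\end{lem}
\begin{proof}
Let $[\cdot,\cdot]$ be the inner product on $\H$ with orthonormal basis
$N_u\theta_x$ ($u\in W_0$, $x\in X$). By \eqref{eq:on} we have
$[h,h']=(h\theta_y,h'\theta_y)$ for sufficiently dominant $y$. So left
multiplication by $h$ has adjoint $h^*$ for $[\cdot,\cdot]$. The same
holds inside $\H^P$, with $\sharp$ in place of $*$. Moreover
$\H=\bigoplus_{u\in W^P}N_u\H^P$ is an orthogonal sum of isometric copies
of $\H^P$. If we write $hN_u=\sum_vN_vM_{vu}(h)$ with
$M_{vu}(h)\in\H^P$, it follows that $M_{uv}(h^*)=M_{vu}(h)^\sharp$.
Finally, $\pi(\s)(h)$ is the block matrix $(\s(M_{vu}(h)))$.
\end{proof}

\subsection{Description of the results}\label{sub:results}
Define the $W_P$-invariant functions
\begin{equation}\label{eq:m}
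m^P=\prod_{\a\in R_{0,+}\setminus R_P}
q_\a\frac{\Delta_\a\Delta_{-\a}}{n_\a n_{-\a}},\qquad
D^P=\prod_{\a\in R_0\setminus R_P}n_\a ,
\end{equation}
and put $m=m^\emptyset$, which is $W_0$-invariant. Both $D^P$ and $D^Pm^P$
are central in $\H^P$.

An irreducible $\H^P$-module $\s$ with central character $W_Pt$ is called
\emph{generic} if $D^P(t)\ne0$ and the stabilizer of $t$ in $W_0$ lies in
$W_P$. We then write $m^P(\s)=m^P(t)$. A root outside $R_P$ is nonconstant
on $T^P$, and an element outside $W_P$ acts nontrivially on $T^P$. So the
generic points of an orbit $\O$ form an open set $\O^{gen}$ of full
measure, on which $m^P\neq0$ almost everywhere. Theorem \ref{thm:main}
decomposes $\tau$ and $\hf$ over these sets, as in \eqref{eq:main}.

The function $m$ is $q(w_0)$ times a quotient of products of the binomials
in \eqref{eq:binom}. For $r\in T$, let $i_r$ be the number of binomials in
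the denominator that vanish at $r$, minus the number in the numerator that
do. Let $m_{\{r\}}(r)$ be the value at $r$ of what remains of $m$ when all
vanishing binomials are omitted. The point $r$ is \emph{residual} if
$i_r=n$. Theorem \ref{thm:fd} shows that the orbits of residual points are
the central characters of the discrete series, and expresses the formal
dimensions through $m_{\{r\}}(r)$. The two theorems together contain
\cite[Theorem 4.43]{O2}; see Subsection \ref{sub:dict}.

\section{Two properties of the trace}\label{sec:tau}

\subsection{Restriction to parabolic subalgebras}
Let $\hat\A$ be the ring of formal sums $\sum a_x\theta_x$ supported on
finitely many translates of $Q_+$. It is an integral domain in which all
$\Delta_\a$ and $n_\a$ are invertible, so it contains $\A'$ and $m$. Write
$\CT$ for the coefficient of $\theta_0$.

\begin{prop}\label{prop:gen}
We have $\tau(a)=\CT(am)$ for $a\in\A$, and
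\begin{equation}\label{eq:key}
\tau(D^Ph)=\tau^P(D^Pm^Ph)\qquad(h\in\H^P).
\end{equation}
\end{prop}
\begin{proof}
Put $G(h)=\sum_x\tau(\theta_{-x}h)\theta_x$. Then $\tau=\CT\circ\,G$, and
$G(ah)=G(ha)=aG(h)$ for $a\in\A$.

We first show that $G(h)\in\hat\A$. Suppose that
$\langle x,\a^\vee\rangle=-k<0$ with $\a$ simple. Since
$n_\a/\Delta_\a-1$ vanishes at $\theta_\a=0$, relation \eqref{eq:bern}
gives $\theta_x\in\sum_{j=1}^k\H_0\theta_{x+j\a}\H_0$. The points $x+j\a$
lie in the convex hull of $W_0x$, so repeating this step terminates. Hence
$\theta_x$ lies in the sum of the $\H_0\theta_y\H_0$ with
$y\in X^+\cap(x+Q_+)$. By \eqref{eq:on}, $\tau$ vanishes on such a term
unless $y=0$. So $G(\H_0)$ is supported on $Q_+$, as required.

Thus $G$ extends to an $\A'$-bimodule map $\H'\to\hat\A$. From
$(a-a^w)G(\iota_w)=0$ we get $G(\iota_w)=0$ for $w\ne e$. Therefore
\begin{equation}\label{eq:G}
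G(h)=E(h)\,G(1),
\end{equation}
where $E(h)\in\A'$ is the coefficient of $\iota_e$ in $h$.

To find $G(1)$, write $T_{w_0}=\sum a_w\iota_w$ and
$T_{w_0}^{-1}=\sum b_w\iota_w$, and put
$c_w=a_w\iota_wb_{w^{-1}}\iota_{w^{-1}}\in\A'$. Modulo $\A'$ we have
$T_s\equiv\Delta_\a^{-1}\iota_s$ and
$T_s^{-1}\equiv q_\a^{-1}\Delta_\a^{-1}\iota_s$. Multiplying along a
reduced word for $w_0$ and its reverse gives $c_{w_0}=m^{-1}$. By
\eqref{eq:star}, $E(\theta_y^*)=\sum_w\theta_{-ww_0y}c_w$, and so
\[
\tau(\theta_y^*\theta_{x+y})
=\sum_{w\in W_0}\CT\bigl(\theta_{x+y-ww_0y}\,c_w\,G(1)\bigr).
\]
Fix $x$, and let $y$ be a large multiple of a strictly dominant element.
By \eqref{eq:on} the left side is $1$ if $x=0$, and $0$ otherwise. For
$w\ne w_0$ the element $y-ww_0y\in Q_+$ has large height, so that term
vanishes. We conclude that $c_{w_0}G(1)=1$, that is, $G(1)=m$. This proves
the first assertion.

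Now apply \eqref{eq:G} to $\H^P$ as well. Its elements $\iota_w$ are
those of $\H$ with $w\in W_P$. Its generating function therefore satisfies
$G(h)=m^PG^P(h)$ for $h\in\H^P$. Multiply by $D^P$ and take constant
terms.
\end{proof}

\subsection{The distribution of the weights}\label{sub:weights}
Define a measure $\l$ on $T$ by
\[
\l(U)=\int_{\hat\cf}\sum_{t\in U}\dim(V_\pi)_t\;d\mu(\pi).
\]
The multiset of weights is a Borel function of $\pi$, because its power
sums $\chi_\pi(\theta_x)$ define a continuous injection on each symmetric
power of $T$. Weights satisfy $|x(t)|\le\|\theta_x\|$. So $\l$ is a
compactly supported probability measure, and $\tau(a)=\int a\,d\l$ for
$a\in\A$.

\begin{prop}\label{prop:schur}
\begin{enumerate}
\item[(i)] We have $\log|t|\in\bigcup_PC_P$ for $\l$-almost all $t$.
\item[(ii)] The image of $\l|_{T_PT^P_u}$ in $T_PT^P_u/T_P=T^P_u/K_P$ is
bounded above by the normalized Haar measure.
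\end{enumerate}
\end{prop}
\begin{proof}
By Schur's inequality, the squared moduli of the eigenvalues of a matrix
$M$ sum to at most $\tr(M^*M)$. Together with \eqref{eq:on} this gives
\[
\int_T|a|^2\,d\l\le\tau(a^*a)=\int_{T_u}|a|^2\,dt
\qquad(a\in\C[X^+]).
\]
Take $a=\theta_{jx}$ and let $j\to\infty$. We find that $|x(t)|\le1$
almost everywhere for each $x\in X^+$, which is (i). Next take
$a\in\C[{}^PX]$, multiplied by some $\theta_y$ with $y\in{}^PX$ so that it
lies in $\C[X^+]$. This is possible because ${}^PX$ contains an element
that is positive on the simple coroots outside $P^\vee$, and it does not
change $|a|$ on $T_PT^P_u\supset T_u$. The functions $|a|^2$ are dense
among the nonnegative continuous functions on $T^P_u/K_P$, and (ii)
follows.
\end{proof}

\section{The Plancherel decomposition}\label{sec:pl}

\subsection{Generic induced representations}
\begin{lem}\label{lem:irr}
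Let $\s$ be a generic $\H^P$-module. Then $\pi(\s)$ is irreducible, and
its weights are the $ut$ with $u\in W^P$ and $t$ a weight of $\s$, with
the same multiplicities. The module $\s$ occurs once as a composition
factor of $\pi(\s)|_{\H^P}$, and occurs in no other irreducible
$\H$-module.
\end{lem}
\begin{proof}
Let $W_Pt$ be the central character of $\s$. The sets $uW_Pt$ with
$u\in W^P$ partition $W_0t$. For an $\H$-module $V$ with central character
$W_0t$, put $V^P=\bigoplus_{t'\in W_Pt}V_{t'}$. This is a generalized
eigenspace for the center of $\H^P$. Hence it is an $\H^P$-summand that
accounts for all occurrences of $\s$. By Lemma \ref{lem:move}, each
$\iota_u$ with $u\in W^P$ is injective on $V^P$, and
\[
V=\bigoplus_{u\in W^P}\iota_uV^P .
\]
For $V=\pi(\s)$, comparing dimensions gives $V^P=1\otimes V_\s$, and with
it the weights and the multiplicity of $\s$. The same decomposition shows
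that every nonzero submodule meets $1\otimes V_\s$, so $\pi(\s)$ is
irreducible.

Finally let $V$ be an irreducible module in which $\s$ occurs. An
irreducible submodule $\s'\subset V^P$ is generic, so $V\simeq\pi(\s')$ by
Frobenius reciprocity. Then $V^P=\s'$, and so $\s'\simeq\s$.
\end{proof}

Let $W(P,P')=\{w\in W_0\mid wP=P'\}\subset W^P$. Each such $w$ defines an
isomorphism $\psi_w:\H^P\to\H^{P'}$ by
$T_u\theta_x\mapsto T_{wuw^{-1}}\theta_{wx}$. The map
$\s\mapsto w\s=\s\circ\psi_w^{-1}$ sends orbits to orbits and preserves
genericity. Orbits related in this way are called \emph{associate}, and
$W(\O)$ denotes the stabilizer of $\O$ in $W(P,P)$.

\begin{lem}\label{lem:equiv}
Let $\s\in\D_P$ and $\s'\in\D_{P'}$ be generic. Then
$\pi(\s)\simeq\pi(\s')$ if and only if $\s'\simeq w\s$ for some
$w\in W(P,P')$. Such a $w$ is unique.
\end{lem}
\begin{proof}
Let $w\in W(P,P')$. The relation $\iota_wh=\psi_w(h)\iota_w$ holds for
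$h\in\A'$. By the braid relations it holds for $h=\iota_{s_\a}$ with
$\a\in P$. Hence it holds for all $h\in\H^P$. So $\iota_w(1\otimes V_\s)$
is a copy of $w\s$ in $\pi(\s)$, and $\pi(w\s)\simeq\pi(\s)$ by Lemma
\ref{lem:irr}.

Conversely, let $\pi(\s)\simeq\pi(\s')$. A weight of $\s'$ has the form
$wt$, with $w\in W^P$ and $t$ a weight of $\s$. Then
$\log|wt|\in wC_P\cap C_{P'}$ by Lemma \ref{lem:orbit}(i). As the roots in
$wP$ are positive, this forces $wP\subset R_{P',+}$. By symmetry
$|P|=|P'|$, so $wR_P=R_{P'}$ and $wP=P'$. Now $w\s$ occurs in $V=\pi(\s')$
and has the central character of $\s'$. It is therefore isomorphic to
$V^{P'}=\s'$.

If $w\in W(P,P)$ fixes $\s$, then $wt\in W_Pt$. By genericity $w\in W_P$,
so $w=e$. This proves uniqueness.
\end{proof}

\begin{lem}\label{lem:ae}
For $\mu$-almost every $\pi$ there are $P$ and a generic $\s\in\D_P$ with
$\pi\simeq\pi(\s)$.
\end{lem}
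\begin{proof}
Let $Z_P$ be the set of $t\in T^P_u$ for which some $\d_t\in\D_P$ is not
generic. It is closed and Haar-null, so $\l(T_PZ_P)=0$ by Proposition
\ref{prop:schur}(ii). Hence for almost every $\pi$, all weights $t$ avoid
the sets $T_PZ_P$ and satisfy $\log|t|\in\bigcup_PC_P$.

For such a $\pi$, choose $P$ minimal such that some weight has
$\log|t|\in C_P$. Consider the sum of the weight spaces with
$\log|t|\in\R P^\vee$. It is stable under $\H^P$, since it is defined by
the condition that the central elements $\theta_x$ ($x\in{}^PX$) have
eigenvalues of modulus $1$. By minimality all its weights have
$\log|t|\in C_P$. An irreducible submodule $\s$ thus lies in $\D_P$, by
Lemma \ref{lem:orbit}(i). It is generic because its weights avoid
$T_PZ_P$. Lemma \ref{lem:irr} now gives $\pi\simeq\pi(\s)$.
\end{proof}

\subsection{Disintegration over the center}
By \eqref{eq:star}, the involutions of all the algebras $\H^P$ agree on
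$\Ze$: each sends $\sum z_x\theta_x$ to $\sum\bar z_x\theta_{-x}$. Let $S$
be the compact set of $\zeta\in W_0\backslash T$ such that
$z^*(\zeta)=\overline{z(\zeta)}$ and $|z(\zeta)|\le\max_P\|z\|_{\cf^P}$
for all $z\in\Ze$. Restriction to $\Ze$ defines Borel maps
$p:\hat\cf^P\to S$ with finite fibers. Put $\rho=\sum_Pp_*\mu^P$. By the
Stone--Weierstrass theorem $\Ze$ is dense in $C(S)$. So for
$\varphi\in L^1(\rho)$,
\begin{equation}\label{eq:sw}
\int z\varphi\,d\rho=0\ \text{ for all }z\in\Ze
\quad\Longrightarrow\quad\varphi=0\ \text{ almost everywhere}.
\end{equation}

A Borel map with countable fibers between standard Borel spaces has Borel
image, and is injective on each piece of some countable Borel partition
\cite[18.10, 18.14]{Ke}. Applying the Radon--Nikodym theorem on each
piece, we obtain Borel functions $f_P\ge0$ on $\hat\cf^P$ such that
\begin{equation}\label{eq:dis}
\int g\,d\mu^P=\int_S\sum_{p(\s)=\zeta}g(\s)f_P(\s)\,d\rho(\zeta)
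\end{equation}
for all nonnegative or integrable Borel functions $g$. Write $f=f_{F_0}$,
and put $f(\pi)=0$ for irreducible $\H$-modules $\pi\notin\hat\cf$.

\begin{prop}\label{prop:dens}
For $\rho$-almost every $\zeta$ and every generic $\s\in\hat\cf^P$ over
$\zeta$,
\[
f(\pi(\s))=m^P(\s)f_P(\s).
\]
\end{prop}
\begin{proof}
Apply \eqref{eq:key} to $zh$ with $z\in\Ze$, and use \eqref{eq:dis} and
\eqref{eq:sw}. Since $\H^P$ has a countable basis, for almost every
$\zeta$ we have, for all $h\in\H^P$,
\[
\sum_{\pi\in\hat\cf,\ p(\pi)=\zeta}f(\pi)\,\chi_\pi(D^Ph)
=\sum_{\s'\in\hat\cf^P,\ p(\s')=\zeta}f_P(\s')\,\chi_{\s'}(D^Pm^Ph).
\]
Both sides are finite combinations of irreducible characters of $\H^P$,
and these are linearly independent. By Lemma \ref{lem:irr}, the
coefficient of $\chi_\s(h)$ on the left is $f(\pi(\s))D^P(\s)$. On the
right it is $f_P(\s)D^P(\s)m^P(\s)$. Divide by $D^P(\s)\ne0$.
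\end{proof}

\subsection{The Fourier transform and the main theorem}
Let $\End(\V_\O)$ be the bundle over $\O$ with fibers
$\End(V_{\pi(\s)})$. For generic $\s$ and $w\in W(\O)$, conjugation by an
isomorphism $\pi(\s)\to\pi(w\s)$ identifies the two fibers. By Schur's
lemma this identification is independent of the isomorphism, and it
preserves adjoints. So $W(\O)$ acts on sections defined almost everywhere.
The \emph{Fourier transform} of $h\in\H$ is the invariant section
$\F(h):\s\mapsto\pi(\s)(h)$. On the orbit $\O$ of $\d$ put
\begin{equation}\label{eq:pl}
d\mu_\O(\s)=\mu_P(\{\d\})\,|K_P\d|\,m^P(\s)\,d^\O\s .
\end{equation}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\O$ run over representatives of the association classes of orbits.
\begin{enumerate}
\item[(i)] Every $\pi(\s)$ with $\s\in\O$ extends to $\cf$. The group
$W(\O)$ acts freely on $\O^{gen}$, and induction gives an injection
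\[
\bigsqcup_\O W(\O)\backslash\O^{gen}\longrightarrow\hat\cf .
\]
Its image $\hat\cf^{gen}$ is dense, and has a complement of measure zero.
\item[(ii)] On $W(\O)\backslash\O^{gen}$ the Plancherel measure is given
by \eqref{eq:pl}. In particular
\[
\tau=\sum_\O|W(\O)|^{-1}\int_\O\chi_{\pi(\s)}\,d\mu_\O(\s).
\]
\item[(iii)] The map $\F$ extends uniquely to a unitary isomorphism of
$\cf$-bimodules
\[
\hf\longrightarrow\bigoplus_\O L^2(\End(\V_\O))^{W(\O)},
\]
where the right side has the inner product
$\sum_\O|W(\O)|^{-1}\int_\O\tr(\Phi_1^*\Phi_2)\,d\mu_\O$.
\end{enumerate}
\end{thm}
\begin{proof}
(i). We have $f_P>0$ almost everywhere for $\mu^P$. By Lemma
\ref{lem:orbit}(ii) and Proposition \ref{prop:dens}, it follows that
$f(\pi(\d_t))\ne0$, and so $\pi(\d_t)\in\hat\cf$, for almost all
$t\in T^P_u$. In view of Lemma \ref{lem:unit} this gives
$\|\pi(\d_t)(h)\|\le\|h\|$ for almost all $t$. By continuity the bound
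holds for all $t$. Thus each $\pi(\s)$ extends to $\cf$, and
$\pi:\O^{gen}\to\hat\cf$ is continuous, with Borel image. Freeness and
injectivity are Lemma \ref{lem:equiv}. The complement of the image is null
by Lemma \ref{lem:ae}, and the image is dense because $\mu$ has full
support.

(ii). Let $g\ge0$ be a Borel function on $\hat\cf$. Using (i),
\eqref{eq:dis} and Proposition \ref{prop:dens}, we find
\begin{align*}
\int g\,d\mu
&=\sum_\O|W(\O)|^{-1}\int_S\ \sum_{\s\in\O^{gen},\ p(\s)=\zeta}
g(\pi(\s))\,f(\pi(\s))\,d\rho(\zeta)\\
&=\sum_\O|W(\O)|^{-1}\int_{\O^{gen}}g(\pi(\s))\,m^P(\s)\,d\mu^P(\s).
\end{align*}
By Lemma \ref{lem:orbit}(ii), $m^P\,d\mu^P=d\mu_\O$ on $\O^{gen}$.

(iii). By (ii), $\F$ extends to an isometry of bimodules. Let $\Phi$ be an
invariant section orthogonal to its image. By (i) we may view $\Phi$ as a
field of operators on $\hat\cf^{gen}$. Pair it with $\F(zh)$ for
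$z\in\Ze$, and use \eqref{eq:dis} and \eqref{eq:sw}. For almost every
$\zeta$ we obtain
\[
\sum_{\pi\in\hat\cf^{gen},\ p(\pi)=\zeta}
f(\pi)\tr\bigl(\Phi(\pi)^*\pi(h)\bigr)=0\qquad(h\in\H).
\]
The algebra $\H$ maps onto $\bigoplus\End(V_\pi)$ for any finite set of
inequivalent irreducible modules. Hence $f\Phi=0$ over almost every
$\zeta$, and so $\Phi=0$ almost everywhere.
\end{proof}

\section{Residual points and formal dimensions}\label{sec:fd}

It remains to describe the constants $\mu_P(\{\d\})$ in \eqref{eq:pl}. As
$\H_P$ is again an affine Hecke algebra, it suffices to treat $\H$. Let
$\nu$ be the $W_0$-average of $\l$, which is the spectral measure of
$\tau|_\Ze$. Only finitely many irreducible modules have a given central
character $W_0r$. So, summing over the discrete series with that central
character,
\begin{equation}\label{eq:atom}
\nu(W_0r)=\l(W_0r)=\sum_\d\dim(\d)\,\mu(\{\d\}).
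\end{equation}
The \emph{residual degree} of $\d$ is $d_\d=\mu(\{\d\})/\nu(W_0r)>0$. Thus
$\sum_\d d_\d\chi_\d$ is the normalized component of $\tau$ at $W_0r$, and
$\sum_\d d_\d\dim\d=1$.

\begin{thm}\label{thm:fd}
\begin{enumerate}
\item[(i)] We have $i_r\le n$ for all $r\in T$. Equality holds if and only
if $W_0r$ is the central character of a discrete series representation.
\item[(ii)] For residual $r$ there is a rational number
$\bar\kappa_{W_0r}\ne0$ with
$\nu(\{r\})=\bar\kappa_{W_0r}\,m_{\{r\}}(r)$. Hence each discrete series
representation $\d$ with central character $W_0r$ has formal dimension
\[
\mu(\{\d\})=|W_0r|\,\bar\kappa_{W_0r}\,d_\d\,m_{\{r\}}(r).
\]
\item[(iii)] The number $\bar\kappa_{W_0r}$ does not change when $q$ and
$|r|$ are raised to the same positive power and $r/|r|$ is kept fixed.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix $r\in T$, and
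put $\g=\log|r|$ and $e^x=\theta_x/x(r)$. Up to sign, each binomial of $m$
that vanishes at $r$ is $1-e^\b$, with $\b$ a root or twice a root. Thus
\[
m=\frac{g_1}{g_2}F,\qquad F=\prod_{\b\in B}(1-e^\b)^{-k_\b},\qquad
\sum_\b k_\b=i_r ,
\]
where $g_1,g_2\in\A$ are nonzero at $r$, and
$g_1(r)/g_2(r)=\pm m_{\{r\}}(r)$. We shall apply Lemma \ref{lem:wall} to
$F$, and we use the notation of the Appendix.

\emph{The hypotheses of the lemma.}
The roots in a proper subspace $U\subset\Q\otimes X$ form a system $wR_P$
with $|P|\le\dim U$. Write $w^{-1}r\in r'T^P$ with $r'\in T_P$. Then
$\sum_{\b\in U}k_\b$ is the index $i_{r'}$ for $\H_P$. By induction it is
at most $|P|\le\dim U$.

Fix a $W_0$-invariant inner product on $\R\otimes Y$. Let $\uf$ run over
the nonzero intersections of root hyperplanes, including $\R\otimes Y$
itself, and let $\g_\uf$ be the orthogonal projection of $\g$ on $\uf$.
Choose $\xi\in X$ such that
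\begin{equation}\label{eq:xi}
\xi|_\uf\ne0\ \text{ for all }\uf,\qquad
\langle\xi,\g_\uf\rangle<0\ \text{ whenever }\g_\uf\ne0 .
\end{equation}
This is possible because the inequalities define an open cone, which
contains the inner product with $-\g$. The first condition says that $\xi$
lies in no proper subspace spanned by roots. So Lemma \ref{lem:wall}
provides a multiplier $g$ and rational polynomials $p_v$ with
$gF^v\approx p_v$.

\emph{Point masses as limits of coefficients.}
Let $w\in W_0$, and let $v$ be a linear form that is positive on
$wR_{0,+}$. Let $m^v$ be the expansion of $m$ in powers of these roots.
Since $m$ is $W_0$-invariant, Proposition \ref{prop:gen} shows that for
$a\in\A$ the coefficient of $e^x$ in $am^v$ is
\[
(am^v)(x)=\int_Te^{-x}a\;d(w_*\l).
\]
By Theorem \ref{thm:main} and Lemma \ref{lem:irr}, $w_*\l$ is a finite sum
of measures with integrable densities on cosets $L^{temp}=w'(r'T^P_u)$,
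where $w'\in W_0$ and $r'\in T_P$. Put $L=w'(r'T^P)$. Choose $b\in\A$ with
$b(r)=1$ that vanishes on each of these $L$ not containing $r$. We claim
that
\begin{equation}\label{eq:lim}
\lim_{j\to\infty}(abm^v)(x+j\xi)=a(r)\,\l(\{w^{-1}r\})
\qquad(a\in\A,\ x\in X).
\end{equation}
Only the cosets with $r\in L$ contribute, and those with $L=\{r\}$ give
the right side. Suppose that $r\in L$ and that $L$ has direction
$\uf\ne0$. Since $T_P$ is orthogonal to $T^P$, we have
$\log|t|=\g-\g_\uf$ on $L^{temp}$. Hence
$|e^{-\xi}|=\exp\langle\xi,\g_\uf\rangle$ there. If $\g_\uf\ne0$, the
contribution decays exponentially, by \eqref{eq:xi}. If $\g_\uf=0$, it
tends to $0$ by the Riemann--Lebesgue lemma, because $\xi|_\uf\ne0$. This
proves \eqref{eq:lim}.

\emph{Comparison.}
Take $a=gg_2$. Then $abm^v=bg_1gF^v\approx bg_1p_v$. The last function is
a polynomial on $X$ whose top homogeneous part is $g_1(r)$ times that of
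$p_v$. Its translates by $j\xi$ all have this same top part. By
\eqref{eq:lim} they converge pointwise, hence coefficientwise, to a
constant. So $p_v$ is a constant, and
\begin{equation}\label{eq:kappa}
\l(\{w^{-1}r\})=\frac{p_v}{g(r)}\cdot\frac{g_1(r)}{g_2(r)}
=\pm\frac{p_v}{g(r)}\,m_{\{r\}}(r).
\end{equation}
Here $g(r)$ is the sum of the coefficients of $g$ in the basis $e^x$, a
nonzero integer.

Every chamber of $B$ contains a Weyl chamber, so this applies to all the
$p_v$. Since they are constant, Lemma \ref{lem:wall} gives $i_r\le n$,
with equality exactly when some $p_v\ne0$. By \eqref{eq:kappa} and
\eqref{eq:atom} this proves (i). Averaging \eqref{eq:kappa} over $w$
proves (ii). The scaling in (iii) changes neither the set of vanishing
binomials nor the conditions \eqref{eq:xi}. We may therefore keep $F$,
$\xi$, $g$, the $p_v$ and the sign in \eqref{eq:kappa}, which proves
(iii).
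\end{proof}

\section{Closing remarks}

\subsection{Comparison with the original formulation}\label{sub:dict}
In \cite{O2} the set $\Xi$ of induction data consists of the triples
$(P,\d,t)$ in which $\d$ has residual central character. By Theorem
\ref{thm:fd} these are all our triples. The condition ``$R_P$-generic''
used there implies ours, and holds on an invariant open set of full
measure. Theorem \ref{thm:main} clearly remains true when $\O^{gen}$ is
replaced by such a set.

The groupoid $\mathcal W$ of \cite{O2} is generated by the $K_P$ and the
$W(P,P')$. By \eqref{eq:twist} and Lemma \ref{lem:equiv}, its orbits on
generic triples are the fibers of induction. It acts on sections by
conjugation with intertwining operators, and by Schur's lemma this is our
action almost everywhere. So the target of $\F$ in Theorem
\ref{thm:main}(iii) is the space $L^2(\End(\V_\Xi))^{\mathcal W}$.

Finally, \cite{O2} also writes \eqref{eq:pl} in terms of $\nu$. Let
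$r\in T_P$ be residual for $\H_P$, and let $t$ vary in a small open subset
of $T^P_u$ on which $rt$ is generic. There $|K_P\d|\,d^\O=|K_P|\,dt$. By
Lemma \ref{lem:irr} and Proposition \ref{prop:dens}, the mass over the
central characters $W_0(rt)$ is carried by the $\pi(\d_t)$ with $\d$ in
the discrete series over $W_Pr$. These have dimension $|W^P|\dim\d$, and
$|W_0(rt)|=|W^P||W_Pr|$. Hence, on the generic part of $rT^P_u$,
\[
d\nu(rt)=|K_P|\,\nu_P(\{r\})\,m^P(rt)\,dt,\qquad
d\mu(\pi(\d_t))=\frac{|W_0(rt)|}{|W^P|}\,d_\d\,d\nu(rt),
\]
where $\nu_P$ is the measure $\nu$ of $\H_P$. These are the remaining
forms of the density given in \cite{O2}.

\subsection{Smoothness of the density}
If $r$ is a weight of $\d$, then $\l$ dominates a positive multiple of
$m^P(rt)\,dt$ on $rT^P_u$. By Proposition \ref{prop:schur}(ii), $m^P(rt)$
is therefore bounded on $T^P_u$. Up to a monomial it is a product of
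integer powers of binomials $x(t)-c$, with $x$ a primitive character of
$T^P$ and with distinct zero sets. No factor that vanishes somewhere on
$T^P_u$ can then have a negative exponent. So the density \eqref{eq:pl} is
real analytic on all of $\O$.

\subsection{Other results of Opdam's paper}
It is also shown in \cite{O2} that the normalized intertwining operators
are regular at nongeneric unitary parameters, and that the individual
numbers $d_\d$ are invariant under scaling of the labels. These are
separate from the Main Theorem. We have neither used nor reproved them.

\section{Appendix: Laurent expansions along a ray}

Let $X$ be any lattice of rank $n\ge1$. We identify a formal sum
$\sum_x\varphi(x)e^x$ with the function $\varphi$ on $X$. An element
$g\in\C[X]$ maps polynomial functions to polynomial functions, and
multiplies the top homogeneous part by the sum of the coefficients of $g$.
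We call $g$ a \emph{multiplier} if $g\in\Z[X]$ and this sum is nonzero.

Let $B$ be a finite family of nonzero elements of $X$, let $k_\b\in\Z$,
and put
\[
F=\prod_{\b\in B}(1-e^\b)^{-k_\b},\qquad d=\sum_{\b\in B}k_\b-n .
\]
Let $v$ be a real linear form on $X$ that vanishes on no $\b$. We obtain a
formal sum $F^v$ by expanding $(1-e^\b)^{-1}$ as $\sum_{l\ge0}e^{l\b}$ if
$v(\b)>0$, and as $-\sum_{l<0}e^{l\b}$ if $v(\b)<0$. It depends only on
the chamber of $v$ with respect to the walls $\b^\perp$.

Given $\xi\in X$, write $\varphi\approx\varphi'$ if for each $x\in X$ we
have $\varphi(x+j\xi)=\varphi'(x+j\xi)$ for all large $j$. This relation
is preserved by $\C[X]$, and for polynomial functions it is equality.

\begin{lem}\label{lem:wall}
Suppose that $\sum_{\b\in U}k_\b\le\dim U$ for every proper subspace $U$
of $\Q\otimes X$. Suppose also that $\xi\ne0$ lies in no proper subspace
spanned by elements of $B$. Then there are a multiplier $g$ and
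polynomials $p_v$ with rational coefficients such that $gF^v\approx p_v$
for all $v$. If $d<0$, all $p_v$ vanish. If $d\ge0$, they do not all
vanish, and their largest degree is $d$.
\end{lem}
\begin{proof}
For $l\ne0$, the element $1-e^{l\b}$ is $1-e^\b$ times a multiplier. Since
multipliers preserve degrees, we may assume that the $\b$ are primitive
and pairwise nonproportional, and we may choose their signs. The form $v$
is bounded below on the support of $F^v$, so
\begin{equation}\label{eq:zero}
F^v\approx0\quad\text{if }v(\xi)<0 .
\end{equation}

If $n=1$, then $F=(1-e^\b)^{-d-1}$, with $\xi$ a positive multiple of
$\b$. For $v(\b)>0$ and large $l$, the value $F^v(l\b)$ is
$\binom{l+d}{d}$ if $d\ge0$, and $0$ otherwise. This settles the case
$n=1$.

Let $n>1$, so that $k_\b\le1$ for all $\b$. Let $v$ cross the wall
$\b^\perp$ at a point $\bar v$ that lies on no other wall. If $k_\b\le0$,
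then $F^v$ does not change. If $k_\b=1$, it changes by
\[
\pm\Bigl(\sum_{l\in\Z}e^{l\b}\Bigr)
\Bigl(\prod_{\b'\ne\b}(1-e^{\b'})^{-k_{\b'}}\Bigr)^{\bar v}.
\]
Up to sign this is the pullback to $X$ of the function $\bar F^{\bar v}$
on $\bar X=X/\Z\b$, where
$\bar F=\prod_{\b'\ne\b}(1-e^{\bar\b'})^{-k_{\b'}}$. In passing from a
subspace $U\ni\b$ to its image in $\Q\otimes\bar X$, both the dimension
and the sum of the exponents drop by $1$. So $\bar F$ and $\bar\xi$
satisfy the hypotheses of the lemma, with the same $d$.

By induction each such $\bar F$ has a multiplier. Let $g$ be a product of
lifts of these to $\Z[X]$. Then every jump of $gF^v$ across a wall is
equivalent to a rational polynomial of degree at most $d$, which is zero
if $d<0$. Starting from \eqref{eq:zero}, we conclude the same for every
$gF^v$. If $d\ge0$, then some $k_\b$ equals $1$. By induction one of the
jumps across $\b^\perp$ is then equivalent to a nonzero polynomial of
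degree $d$. One of the two adjacent $p_v$ is therefore nonzero of degree
$d$.
\end{proof}

\end{document}
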